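\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand\nuc[1]{\mathfrak{N}(#1)}
\newcommand\M[1]{\operatorname{M}_{#1}}
\newcommand\Zent{\operatorname{Z}}
\newcommand\End{\operatorname{End}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Br{\operatorname{Br}}
\newcommand\Brsa{\operatorname{Br}^{\operatorname{sa}}}
\newcommand\nacl[1]{[#1]^{\operatorname{sa}}}
\newcommand\op[1]{#1^{\operatorname{op}}}
\newcommand\etale{\'{e}tale}
\newcommand\sub{\subseteq}

\begin{document}

\title{Semiassociative Algebras through their Idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\subjclassname}{\textup{2020} Mathematics Subject Classification}
\subjclass{17A60, 16K20, 16K50}

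\begin{abstract}
Blachar, Haile, Matzri, Rein and Vishne proved that semiassociative algebras
are the forms of skew matrices, and that the invertible elements of the
semiassociative Brauer monoid make up the Brauer group. We give short proofs
of these results, based on one lemma about idempotents in the nucleus. Neither
factor sets nor the structure theory of the nucleus are needed, and the base
field may be finite.
\end{abstract}

\maketitle

\section{Introduction}

A matrix algebra can be recognized by its diagonal idempotents, which cut it
into one-dimensional pieces. This description makes sense without
associativity, as long as the idempotents lie in the nucleus. The purpose of
this note is to derive from it the main results on semiassociative algebras.

Nonassociative relatives of central simple algebras appear in the work of
Dickson~\cite{Dic}, Albert~\cite{Al} and Waterhouse~\cite{WatQ}. A common
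framework was introduced by Blachar, Haile, Matzri, Rein and
Vishne~\cite{BHMRV}. They call a central $F$-algebra {\bf semiassociative} if
it is a minimally faithful bimodule over an \etale{} subalgebra~$K$ of its
nucleus. Their splitting theorem \cite[Theorem~7.1]{BHMRV} says that, for
infinite~$F$, a splitting field of~$K$ turns the algebra into a {\bf skew
matrix algebra}, in which $e_{ij}e_{jk}$ is a scalar multiple of~$e_{ik}$.
They go on to show that every form of skew matrices is semiassociative
\cite[Corollary~12.7]{BHMRV}, and that the Brauer group is the unique maximal
subgroup of the monoid of semiassociative algebras modulo skew matrices
\cite[Theorem~19.1 and Corollary~19.2]{BHMRV}. Pumpl\"un~\cite{Pu} has since
studied nonassociative cyclic algebras in this monoid, quoting the splitting
theorem for infinite fields. We know of no other proofs of the three theorems.

\medskip

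In \cite{BHMRV}, the splitting theorem is obtained by choosing a generator
of~$K$ and a generator of the bimodule, and normalizing the resulting factor
set, following Jacobson \cite[Chapter~2]{Jac}. The converse rests on a
computation of the nucleus of a skew matrix algebra and of its radical, and on
Wedderburn's principal theorem. The theorem on the monoid requires, in
addition, a chain of pure submonoids and a factorization theorem for
homogeneous algebras. We prove all three theorems, over an arbitrary field,
without these steps and without assuming any result of~\cite{BHMRV}. The finer
structural information which those steps provide is not recovered here.

\medskip

Section~\ref{sec:prelim} contains the definitions and the textbook facts we
use. In Section~\ref{sec:split} we prove the splitting theorem
(Theorem~\ref{split}). The main tool is Lemma~\ref{exchange}: in the nucleus
of a skew matrix algebra, any decomposition of~$1$ into primitive idempotents
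can serve as the diagonal. The underlying dimension count is that of
\cite[Proposition~3.5]{BHMRV}. The lemma itself is the exchange step of the
Krull--Schmidt theorem, and takes the place of the conjugacy theorem invoked
in \cite[Proposition~3.6]{BHMRV}.

Section~\ref{sec:forms} gives the converse (Theorem~\ref{forms}), for
arbitrary field extensions, separable or not. Rather than constructing a
suitable \etale{} subalgebra, we show that any maximal one will do. The
statement needed for this, Proposition~\ref{torus}, is not new: it is the
analogue for associative algebras of Grothendieck's theorem that maximal tori
remain maximal under field extension \cite[Expos\'e~XIV]{SGA3}. We prove it
directly, by the classical use of Engel's theorem which shows that the
centralizer of a maximal torus is a Cartan subalgebra; see Winter~\cite{Win}
and Siciliano~\cite{Sic}.

In Section~\ref{sec:monoid} we determine the invertible classes
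(Theorem~\ref{units}). The point is that if $A \otimes B$ is a skew matrix
algebra, then $B$ can be replaced by any simple quotient of its nucleus. That
quotient is an associative central simple algebra, and it represents the
inverse of the class of~$A$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $F$ is an arbitrary field. Algebras are finite dimensional, have
an identity element $1 \neq 0$, and need not be associative. Subalgebras
contain~$1$. For a field extension $E/F$ we write $A_E = E \otimes_F A$.

\subsection{The nucleus}

The {\bf nucleus} $\nuc{A}$ consists of the elements $a \in A$ such that the
associator $(x,y,z) = (xy)z-x(yz)$ vanishes whenever one of its arguments
is~$a$. It is an associative subalgebra, over which $A$ is a bimodule. The
{\bf center} $\Zent(A)$ consists of the elements of $\nuc{A}$ commuting
with~$A$. Nuclei, centers and centralizers are solution spaces of linear
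equations, so they commute with scalar extension. Also, as noted in
\cite[Proposition~2.1]{BHMRV},
\begin{equation}\label{nuctensor}
\nuc{A \otimes B} = \nuc{A} \otimes \nuc{B}.
\end{equation}
The inclusion $\supseteq$ is clear on pure tensors. If $\sum a_i \otimes b_i$
is in the nucleus and the $b_i$ are linearly independent, its associators with
pairs of elements of $A \otimes 1$ show that all $a_i \in \nuc{A}$. By
symmetry, the left-hand side is contained in
$(\nuc{A} \otimes B) \cap (A \otimes \nuc{B}) = \nuc{A} \otimes \nuc{B}$.

\subsection{Semiassociative algebras and skew matrices}

An {\bf \etale} algebra~$K$ is a finite product of finite separable field
extensions of~$F$. A field~$E$ {\bf splits} $K$ if $K_E \cong E^n$. Every
algebraically closed extension of~$F$ does so, as does some finite Galois
extension. If $K \sub \nuc{A}$, then $K^e = K \otimes K$ acts on~$A$ by
$(k \otimes k')a = kak'$. Since $K^e$ is a product of fields, a module is
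faithful when each of these fields occurs in it. It is {\bf minimally
faithful} when each occurs exactly once; equivalently, when it is faithful and
of dimension $(\dim K)^2$.

\begin{defn}[\cite{BHMRV}]
An algebra $A$ with center $F$ is {\bf semiassociative}, of {\bf degree}~$n$,
if $\nuc{A}$ has an $n$-dimensional \etale{} subalgebra~$K$ such that $A$ is
minimally faithful over~$K^e$.
\end{defn}

\begin{defn}[\cite{BHMRV}]
Given scalars $c_{ijk} \in F$ $(1 \leq i,j,k \leq n)$, possibly zero, with
$c_{iij} = c_{ijj} = 1$, the {\bf skew matrix algebra} $\M{n}(F;c)$ has a
basis $\{e_{ij}\}$ and multiplication
$$e_{ij}e_{k\ell} = \delta_{jk}c_{ij\ell}e_{i\ell}.$$
Its {\bf diagonal subalgebra} is $\sum Fe_{ii}$. An algebra is {\bf split} if
it is isomorphic to a skew matrix algebra.
\end{defn}

The identity element of $\M{n}(F;c)$ is $\sum e_{ii}$. The center is~$F$,
because an element commuting with the $e_{ii}$ is diagonal, and a diagonal
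element commuting with the $e_{ij}$ is a scalar. The only associators of basis
elements which can be nonzero are
$$(e_{ij},e_{jk},e_{k\ell}) =
(c_{ijk}c_{ik\ell}-c_{ij\ell}c_{jk\ell})e_{i\ell}.$$
These vanish if $i = j$, $j = k$ or $k = \ell$, so the $e_{ii}$ are in the
nucleus.

\subsection{Standard facts}

Let $N$ be an associative algebra. A {\bf decomposition of unity} in~$N$ is a
family of nonzero orthogonal idempotents whose sum is~$1$. A nonzero
idempotent~$f$ is {\bf primitive} if $0$ and $f$ are the only idempotents
of~$fNf$. By finite dimensionality, every decomposition of unity can be
refined to one with primitive terms.

Besides the rudiments of central simple algebras, we use three facts. The last
two are needed only for Proposition~\ref{torus}.

\begin{fact}[{\cite[Corollary~19.19]{Lam}}]\label{local}
If $f \in N$ is primitive then $fNf$ is local; that is, its noninvertible
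elements form an ideal.
\end{fact}

\begin{fact}[{\cite[Section~6.5]{Wat}}]\label{pi0}
A commutative associative algebra~$R$ has a largest \etale{} subalgebra
$\pi_0(R)$, and $\pi_0(R_E) = \pi_0(R)_E$ for every field extension $E/F$. In
particular, all the idempotents of $R_E$ lie in~$\pi_0(R)_E$.
\end{fact}

\begin{fact}[{Engel's theorem, \cite[Section~II.3]{JacLie}}]\label{engel}
A finite dimensional Lie algebra over any field, in which every operator
$\ad u$ is nilpotent, is nilpotent.
\end{fact}

\section{Splitting}\label{sec:split}

We begin with the splitting theorem, with no assumption on~$F$.

\begin{thm}\label{split}
Let $A$ be a semiassociative $F$-algebra of degree~$n$, let $K$ be any
$n$-dimensional \etale{} subalgebra of $\nuc{A}$, and let $E$ be a field
splitting~$K$. Then there is an isomorphism $A_E \cong \M{n}(E;c)$ which
carries $K_E$ onto the diagonal subalgebra.
\end{thm}

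The proof, in Subsection~\ref{ss:proof}, combines the three lemmas below.

\subsection{Diagonals}

A decomposition of unity $e_1,\dots,e_n$ in $\nuc{A}$ gives the Peirce
decomposition $A = \bigoplus_{i,j} e_iAe_j$.

\begin{defn}
A decomposition of unity $e_1,\dots,e_n$ in $\nuc{A}$ is a {\bf diagonal}
of~$A$ if $\dim e_iAe_j = 1$ for all $i,j$.
\end{defn}

Every diagonal has $\sqrt{\dim A}$ terms. Since $e_iA_Ee_j = (e_iAe_j)_E$, a
decomposition of unity in $\nuc{A}$ is a diagonal of~$A$ if and only if it is
a diagonal of~$A_E$.

\begin{lem}\label{peirce}
An algebra is split if and only if it has a diagonal. More precisely, for any
diagonal $e_1,\dots,e_n$ of~$A$ there is an isomorphism $A \cong \M{n}(F;c)$
taking each $e_i$ to~$e_{ii}$.
\end{lem}
\begin{proof}
The $e_{ii}$ form a diagonal of $\M{n}(F;c)$. Conversely, given a diagonal,
choose a nonzero $e_{ij} \in e_iAe_j$ for each $i,j$, with $e_{ii} = e_i$.
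This is a basis of~$A$. As the $e_i$ are in the nucleus, $e_{ij}e_{k\ell}$ is
zero for $j \neq k$, and lies in $e_iAe_\ell = Fe_{i\ell}$ for $j = k$. The
equalities $e_ie_{ij} = e_{ij} = e_{ij}e_j$ give $c_{iij} = c_{ijj} = 1$.
\end{proof}

\begin{lem}\label{faithful}
Let $K \sub \nuc{A}$ be an \etale{} subalgebra, split by~$E$, and let
$e_1,\dots,e_n$ be the primitive idempotents of~$K_E$. Then $A$ is minimally
faithful over $K^e$ if and only if $e_1,\dots,e_n$ is a diagonal of~$A_E$.
\end{lem}
\begin{proof}
Injectivity of $K^e \to \End_F(A)$ can be tested over~$E$, where the basis
elements $e_i \otimes e_j$ act as the projections onto the summands
$e_iA_Ee_j$. So $A$ is faithful exactly when these $n^2$ summands are nonzero.
In that case, $\dim A = n^2$ exactly when they are all one-dimensional.
\end{proof}

\subsection{Changing the diagonal}

\begin{lem}\label{exchange}
Let $A$ be a split algebra of dimension~$n^2$. A decomposition of unity in
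$N = \nuc{A}$ is a diagonal of~$A$ if either
\begin{enumerate}
\item its terms are primitive in~$N$, or
\item it has $n$ terms.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Fix a diagonal $e_1,\dots,e_n$, and let $f \in N$ be primitive. The
algebra $fNf$ is local and $f = \sum_i fe_if$, so some $fe_if$ has an
inverse~$w$ in~$fNf$. Put $a = fe_i$ and $b = e_iw$, so that $ab = f$. Then
$ba$ is an idempotent in $e_iAe_i = Fe_i$, and it is nonzero because
$a(ba)b = f$. Hence $ba = e_i$.

For another primitive idempotent $f'$, choose $a',b'$ in the same way, with
$a'b' = f'$ and $b'a' = e_j$. The maps $x \mapsto bxa'$ and $y \mapsto ayb'$
are mutually inverse linear maps between $fAf'$ and $e_iAe_j$. Thus
$\dim fAf' = 1$.

(2) Refine the decomposition to one with primitive terms. By (1) the result is
a diagonal, so it still has $n$ terms, and nothing was refined.
\end{proof}

\subsection{Proof of Theorem~\ref{split}}\label{ss:proof}

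Let $\Omega$ be an algebraic closure of~$E$. It splits the \etale{} subalgebra
with respect to which $A$ is semiassociative, so $A_\Omega$ is split by
Lemmas~\ref{faithful} and~\ref{peirce}. By Lemma~\ref{exchange}(2), the $n$
primitive idempotents of~$K_E$ form a diagonal of~$A_\Omega$, and hence
of~$A_E$. Now apply Lemma~\ref{peirce}. \qed

\section{Descent}\label{sec:forms}

We now prove that the algebras which split over an extension field are
precisely the semiassociative ones.

\begin{thm}\label{forms}
The following conditions on an $F$-algebra $A$ are equivalent:
\begin{enumerate}
\item $A$ is semiassociative;
\item $A_E$ is split for some finite Galois extension $E/F$;
\item $A_E$ is split for some field extension $E/F$.
\end{enumerate}
When they hold, $A$ is minimally faithful over $K^e$ for every \etale{}
subalgebra $K \sub \nuc{A}$ which is maximal under inclusion.
\end{thm}

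By Lemma~\ref{exchange}, what is missing is a supply of primitive idempotents
which span a subalgebra defined over~$F$. This is an associative question.

\begin{prop}\label{torus}
Let $K$ be a maximal \etale{} subalgebra of an associative $F$-algebra~$N$,
and let $\Omega \supseteq F$ be algebraically closed. Then the primitive
idempotents of $K_\Omega$ are primitive in~$N_\Omega$.
\end{prop}
\begin{proof}
For any commutative subalgebra $R \sub N$ containing~$K$, maximality gives
$\pi_0(R) = K$. So, by Fact~\ref{pi0},
\begin{equation}\label{star}
\text{every idempotent of $R_\Omega$ lies in $K_\Omega$.}
\end{equation}

Let $C$ be the centralizer of $K$ in~$N$. Given $u \in C$, take $R = K[u]$.
Being a product of local algebras with residue field~$\Omega$, the algebra
$R_\Omega$ is spanned by its idempotents and its nilpotent elements. Thus
\eqref{star} gives $u = k+z$ with $k \in K_\Omega$ and $z \in R_\Omega$
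nilpotent. On $C_\Omega$ we have $\ad u = \ad z$, a difference of two
commuting nilpotent operators. By Engel's theorem $C$ is nilpotent as a Lie
algebra, and by multilinearity so is~$C_\Omega$.

If $g \in C_\Omega$ is an idempotent, the nilpotent operator $\ad g$ on
$C_\Omega$ satisfies $(\ad g)^3 = \ad g$, so it is zero. Therefore
$g \in \Zent(C_\Omega) = \Zent(C)_\Omega$, and \eqref{star} for
$R = \Zent(C)$ shows that $g \in K_\Omega$.

Finally, let $f$ be a primitive idempotent of $K_\Omega$, so that
$fK_\Omega = \Omega f$. Then $fN_\Omega f$ centralizes $K_\Omega$, and so is
contained in~$C_\Omega$. Its idempotents therefore lie in
$fK_\Omega = \Omega f$, and are equal to $0$ or~$f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{forms}]
$(1) \Rightarrow (2)$ follows from Theorem~\ref{split}, and
$(2) \Rightarrow (3)$ is trivial. Assume (3), and let $\Omega$ be an algebraic
closure of~$E$. Then $A_\Omega$ is split. In particular its center
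is~$\Omega$, so the center of $A$ is~$F$. Let $K$ be any maximal \etale{}
subalgebra of $\nuc{A}$. The primitive idempotents of $K_\Omega$ are primitive
in $\nuc{A}_\Omega = \nuc{A_\Omega}$ by Proposition~\ref{torus}, so they form
a diagonal by Lemma~\ref{exchange}(1). By Lemma~\ref{faithful}, $A$ is
minimally faithful over~$K^e$.
\end{proof}

\section{The invertible Brauer classes}\label{sec:monoid}

\subsection{The monoid}

If $\{e_i\}$ and $\{f_j\}$ are diagonals of $A$ and~$B$, then
$\{e_i \otimes f_j\}$ is a diagonal of $A \otimes B$. So split algebras are
closed under tensor products. By Theorem~\ref{forms}, the same is true of
semiassociative algebras, and these include the split algebras and the
associative central simple algebras.

Following \cite{BHMRV}, write $A \sim B$ for semiassociative algebras if
$A \otimes M \cong B \otimes M'$ for some split algebras $M,M'$. The classes
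$\nacl{A}$ form a commutative monoid under the tensor product, with identity
$\nacl{F}$. This is the {\bf semiassociative Brauer monoid} $\Brsa(F)$. Since
ordinary matrix algebras are split, $[S] \mapsto \nacl{S}$ is a homomorphism
$\Br(F) \to \Brsa(F)$.

\begin{thm}\label{units}
The homomorphism $\Br(F) \to \Brsa(F)$ is injective, and its image is the
group of invertible elements of $\Brsa(F)$.
\end{thm}

As in \cite{BHMRV}, a subgroup of the monoid is understood to contain its
identity element, and thus consists of invertible elements. Hence:

\begin{cor}
Every subgroup of $\Brsa(F)$ is contained in $\Br(F)$; that is, the Brauer
group is the unique maximal subgroup.
\end{cor}

\subsection{Thin algebras}

Call an associative $F$-algebra $R$ {\bf thin} if it has a decomposition of
unity $f_1,\dots,f_r$ with $f_iRf_i = Ff_i$ for all~$i$. The following
criterion plays the role of \cite[Corollary~16.5]{BHMRV}.

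\begin{lem}\label{thinsplit}
A semiassociative algebra $A$ is split if and only if $\nuc{A}$ is thin.
\end{lem}
\begin{proof}
Put $N = \nuc{A}$. A diagonal satisfies $e_iNe_i \sub e_iAe_i = Fe_i$, so it
shows that $N$ is thin. Conversely, let $\{f_i\}$ be a decomposition of unity
with $f_iNf_i = Ff_i$, and choose $E$ such that $A_E$ is split. Then
$f_iN_Ef_i = Ef_i$, so the $f_i$ are primitive in~$N_E$. By
Lemma~\ref{exchange}(1) they form a diagonal of~$A_E$, and hence of~$A$.
\end{proof}

\begin{lem}\label{thin}
Let $R$ and $S$ be associative algebras, with $S$ simple.
\begin{enumerate}
\item If $R$ is thin, so is every nonzero quotient of~$R$.
\item If $S$ is thin, then $S \cong \M{k}(F)$ for some~$k$.
\item If $R \otimes S$ is thin, then $S$ has center~$F$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take the nonzero images of the~$f_i$.

(2) Write $S \cong \M{k}(D)$ for a division algebra~$D$. For each nonzero
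idempotent~$f$, the algebra $fSf$ is a matrix algebra over~$D$, so $D = F$.

(3) Let $f$ be a nonzero idempotent with $f(R \otimes S)f = Ff$. The
$F$-algebra homomorphism $z \mapsto (1 \otimes z)f$ embeds the field
$\Zent(S)$ in~$Ff$. (Compare \cite[Proposition~15.1]{BHMRV}.)
\end{proof}

\subsection{Proof of Theorem~\ref{units}}

As $\Br(F)$ is a group, its image consists of invertible elements, and
injectivity follows once the kernel is trivial. So let $S$ be an associative
central simple algebra such that $S \otimes M$ is split for some split
algebra~$M$. By \eqref{nuctensor} and Lemma~\ref{thinsplit}, both $\nuc{M}$
and $S \otimes \nuc{M}$ are thin. By Lemma~\ref{thin}(1) and~(2), all their
simple quotients are matrix algebras over~$F$. Thus $\nuc{M}$ maps onto some
$\M{k}(F)$, and the simple quotient $S \otimes \M{k}(F)$ of
$S \otimes \nuc{M}$ is again a matrix algebra over~$F$. This means that
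$[S] = 1$ in~$\Br(F)$.

Now let $\nacl{A}$ be invertible. Then $A \otimes B$ is split for some
semiassociative algebra~$B$: take a representative of the inverse class, and
absorb into it the split factor from the definition of~$\sim$. Let $S$ be a
simple quotient of~$\nuc{B}$. The algebra $\nuc{A} \otimes S$ is a quotient of
$\nuc{A} \otimes \nuc{B} = \nuc{A \otimes B}$, so it is thin. By
Lemma~\ref{thin}(3), $S$ is central simple. Therefore $A \otimes S$ is
semiassociative, with the thin nucleus $\nuc{A} \otimes S$, and it is split by
Lemma~\ref{thinsplit}. Since $S \otimes \op{S}$ is a matrix algebra as well,
$$\nacl{A} = \nacl{A \otimes S \otimes \op{S}} = \nacl{\op{S}},$$
which is in the image of $\Br(F)$. \qed

\end{document}
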